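\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=false]{hyperref}
\addtokomafont{section}{\rmfamily}
\addtokomafont{subsection}{\rmfamily}
\usepackage{indentfirst}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
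\newcommand{\m}{\mathfrak{m}}
\newcommand{\TT}{\mathscr{S}^2_{\mathrm{tt}}}

\title{\rmfamily A short proof of the linear stability of $\SU(n)$ and $E_6/F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
\begin{center}
\textbf{Abstract}
\end{center}

\noindent
We give a short proof of Schwahn's theorem that $\SU(n)$, $n\geq3$, and $E_6/F_4$ are linearly stable for the Einstein--Hilbert action. On both spaces the nonzero weights of the isotropy representation are short roots, and we show that this alone implies Koiso's pointwise stability criterion. The proof uses no harmonic analysis, decomposes no tensor product explicitly, and needs the value of no Casimir eigenvalue.

\textit{MSC (2020):} 53C25, 53C35, 17B10.

\textit{Keywords:} Einstein metrics, Symmetric spaces, Stability, Bochner technique, Short roots.
\end{abstract}

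\section{Introduction}

On a closed manifold $M$ of dimension at least three, the Einstein--Hilbert action
\[S(g)=\int_M\scal_g\vol_g\]
is stationary under volume-preserving variations exactly at the Einstein metrics. Suppose that $\Ric=Eg$. In the direction of a \emph{tt-tensor} $h$, that is, a symmetric $2$-tensor with vanishing trace and divergence, the second variation of $S$ is a negative multiple of $(\Delta_Lh-2Eh,h)$, where $\Delta_L$ is the Lichnerowicz Laplacian \cite[Thm.~4.60]{Be}. One therefore calls $g$ \emph{linearly stable} if $\Delta_L\geq2E$ on tt-tensors.

For most irreducible symmetric spaces of compact type, stability was decided by N.~Koiso \cite{Ko80}; see also \cite{CH}. U.~Semmelmann and G.~Weingart \cite{SW} dealt with the open cases among the quaternionic Grassmannians and with the Cayley plane. The classification was completed by P.~Schwahn \cite{Sch} with the following result.

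\begin{thm}\label{main}
With their symmetric metrics, $\SU(n)$ for $n\geq3$ and $E_6/F_4$ are linearly stable.
\end{thm}

On these spaces $\Delta_L$ does have eigenvalues below $2E$ on trace-free symmetric $2$-tensors. Schwahn locates the corresponding eigenspaces by means of the Peter--Weyl theorem, lists of Casimir eigenvalues, and a decomposition of the symmetric square of the isotropy representation in each case. He then shows that they contain no nonzero tt-tensor, either by a dimension formula resting on elliptic theory and Obata's theorem, or by computing the divergence explicitly.

The purpose of this note is to prove Theorem~\ref{main} without finding any eigenspace. We deduce it from the following statement. If a simple Lie algebra has only one root length, all of its roots are called short.

\begin{thm}\label{short}
Let $M=G/K$ be a symmetric space of compact type with its standard metric and Cartan decomposition $\g=\kf\oplus\m$. Assume that
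\begin{equation}\tag{$\ast$}\label{hyp}
\begin{gathered}
\text{$\kf$ is simple, $\m^\C$ is an irreducible representation of $\kf$, and}\\
\text{every nonzero weight of $\m^\C$ is a short root of $\kf$.}
\end{gathered}
\end{equation}
Then $M$ is linearly stable.
\end{thm}

The proof has two steps. One integration by parts gives $\Delta_L\geq2q(R)$ on tt-tensors, where $q(R)$ is the curvature term of $\Delta_L$. On a symmetric space $q(R)$ is the Casimir operator of $\kf$, and $E$ is its eigenvalue on $\m$. Under \eqref{hyp}, each irreducible summand of $\Sym^2_0\m^\C$ has the highest weight of $\m^\C$ among its weights, and this forces $q(R)\geq E$.

The first step is classical. The resulting criterion is due to Koiso \cite{Ko78} (see also \cite[Thm.~12.67]{Be} and the survey \cite{SS}), and the estimate appears in the above form in \cite[Prop.~6.2]{HMS}. Schwahn, Semmelmann and Weingart \cite{SSW} combined it with Casimir computations to prove the stability of the non-symmetric space $E_7/\mathrm{PSO}(8)$; theirs is the closest earlier argument. The spectrum of $q(R)$ on $\Sym^2_0\m$, or equivalently that of the curvature operator of the second kind, is also known. It is computed case by case, by decomposing $\Sym^2_0\m$, in the recent paper of X.~Li and P.~Petersen \cite{LP}, who trace such computations back to \cite[\S7]{Ko80}. For simple Lie groups, see also Meyberg's theorem as presented in \cite{DG}. The inequality $q(R)\geq E$ could thus be extracted from those computations, although we are not aware that it has been used to prove Theorem~\ref{main}. Our contribution is to note that Koiso's criterion settles these cases, and to verify it by one short argument that needs none of those computations. That argument is an elementary instance of the familiar fact that the dominant short root is the least nonzero dominant element of the root lattice (cf.~\cite{St}).

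Notation is set up in Section~\ref{sec:prelim}. Section~\ref{sec:curv} contains the bound on $q(R)$, and Section~\ref{sec:tt} derives Theorem~\ref{short} from it. Condition \eqref{hyp} is checked for $\SU(n)$ in Section~\ref{sec:sun} and for $E_6/F_4$ in Section~\ref{sec:ef}. So that the note is self-contained, the two known curvature identities we use are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

Let $(M,g)$ be a closed Riemannian manifold with Levi-Civita connection $\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Vectors and covectors are identified by the metric, and components refer to a local orthonormal frame $(e_i)$. The pointwise inner product $\langle\cdot,\cdot\rangle$ of two tensors is the sum of the products of their components, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ inner product and norm. A skew-symmetric endomorphism $A$ acts on tensors as a derivation $A_\ast$. This applies in particular to
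\[X\wedge Y:\ Z\mapsto\langle X,Z\rangle Y-\langle Y,Z\rangle X.\]

\begin{defn}
The \emph{curvature endomorphism} and the \emph{Lichnerowicz Laplacian} act on tensors by
\[q(R):=\sum_{i<j}(e_i\wedge e_j)_\ast R(e_i,e_j)_\ast,\qquad\Delta_L:=\nabla^\ast\nabla+q(R).\]
\end{defn}

On vectors, $q(R)X=\sum_{i,j}\langle R(e_i,e_j)X,e_i\rangle e_j=\Ric(X)$. For a symmetric $2$-tensor $h$ we put
\[(\delta h)_k:=-\sum_i\nabla_ih_{ik},\qquad(Dh)_{ijk}:=\nabla_ih_{jk}+\nabla_jh_{ki}+\nabla_kh_{ij}.\]
We write $\Sym^2_0$ for trace-free symmetric $2$-tensors, and $\TT(M)$ for the space of sections $h$ of $\Sym^2_0TM$ with $\delta h=0$.

\begin{defn}
An Einstein metric with $\Ric=Eg$ is \emph{linearly stable} if
\[(\Delta_Lh,h)\geq2E\|h\|^2\qquad\text{for all }h\in\TT(M).\]
\end{defn}

This is the terminology of \cite{Sch}; elsewhere the property is called semistability. It is unaffected by rescaling $g$. Since the invariant metric of an irreducible symmetric space is unique up to scale, it suffices to consider the \emph{standard metric}, which is induced by minus the Killing form of $\g$.

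\section{The curvature endomorphism of a symmetric space}
\label{sec:curv}

Let $M=G/K$ be a symmetric space of compact type with the standard metric, and identify $\m$ with the tangent space at the base point. Let $(A_a)$ be a basis of $\kf$ that is orthonormal for minus the Killing form of $\g$. The \emph{Casimir operator} of a representation $\pi$ of $\kf$ is $\Cas:=-\sum_a\pi(A_a)^2$. The next identity is well known (see e.g.~\cite[\S2]{SSW}), and its proof is recalled in the Appendix.

\begin{lem}\label{qcas}
On tensors over $\m$ we have $q(R)=\Cas$.
\end{lem}

Suppose now that $\kf$ is simple. Fix a maximal torus and a system of positive roots, and let $\rho$ be half the sum of the positive roots. All the representation theory we need is contained in three textbook facts \cite[\S\S10.4, 20--22]{Hu}.

\begin{prop}\label{facts}
Let $V$ be an irreducible complex representation of $\kf$ with highest weight $\lambda$.
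\begin{enumerate}
\item If $\mu$ is a weight of $V$ and $\beta$ is a root with $\langle\mu,\beta\rangle>0$, then $\mu-\beta$ is a weight of $V$.
\item The Weyl group preserves the set of weights of $V$ and acts transitively on the short roots.
\item For every weight $\mu$ of $V$, the difference $\lambda-\mu$ is a (possibly empty) sum of positive roots. The Casimir operator acts on $V$ as the scalar $\Cas_\lambda=\langle\lambda,\lambda+2\rho\rangle$.
\end{enumerate}
\end{prop}

The following lemma is the heart of the proof.

\begin{lem}\label{key}
If \eqref{hyp} holds, then $M$ is Einstein, and its Einstein constant $E$ satisfies $q(R)\geq E$ on $\Sym^2_0TM$.
\end{lem}
\begin{proof}
Let $\theta$ be the highest weight of $\m^\C$. It is nonzero, hence a short root. Lemma~\ref{qcas}, applied to vectors, shows that $M$ is Einstein with $E=\Cas_\theta$. By the same lemma and homogeneity, it remains to prove that $\Cas_\lambda\geq\Cas_\theta$ whenever $\lambda$ is the highest weight of an irreducible summand $V$ of $\Sym^2_0\m^\C$.

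By Schur's Lemma, an invariant trace-free endomorphism of $\m^\C$ is zero. So $V$ is nontrivial, that is, $\lambda\neq0$. Like every weight of $\Sym^2\m^\C$, it is a sum $\lambda=\alpha+\beta$ of two weights of $\m^\C$. If one of these is zero, then $\lambda$ is a short root. Otherwise $\alpha$ and $\beta$ are both short roots, so that $|\alpha|=|\beta|$ and
\[\langle\lambda,\beta\rangle=\tfrac12|\lambda|^2>0.\]
Then $\alpha=\lambda-\beta$ is a weight of $V$ by Proposition~\ref{facts},~1.

In either case some short root is a weight of $V$. By Proposition~\ref{facts},~2., so is $\theta$. By Proposition~\ref{facts},~3., it follows that
\[\Cas_\lambda-\Cas_\theta=\langle\lambda-\theta,\lambda+\theta+2\rho\rangle\geq0,\]
since $\lambda-\theta$ is a sum of positive roots and $\lambda+\theta+2\rho$ is dominant.
\end{proof}

\section{The Lichnerowicz Laplacian on tt-tensors}
\label{sec:tt}

The condition $\delta h=0$ enters only through the following Bochner identity (cf.~\cite{Ko78,HMS}), which is also proved in the Appendix.

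\begin{lem}\label{bochner}
On a closed Riemannian manifold, every symmetric $2$-tensor $h$ with $\delta h=0$ satisfies
\[(\Delta_Lh,h)=\tfrac13\|Dh\|^2+2(q(R)h,h).\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{short}]
For $h\in\TT(M)$, Lemmas~\ref{bochner} and~\ref{key} give
\begin{equation}\label{final}
(\Delta_Lh,h)\geq\tfrac13\|Dh\|^2+2E\|h\|^2\geq2E\|h\|^2.
\end{equation}
This is linear stability.
\end{proof}

\section{The symmetric space $\SU(n)$}
\label{sec:sun}

\begin{prop}\label{sun}
For $n\geq3$, the space $\SU(n)$ satisfies \eqref{hyp} and is therefore linearly stable.
\end{prop}
\begin{proof}
Here $K=\SU(n)$ is the diagonal in $G=\SU(n)\times\SU(n)$, and $\m^\C\cong\mathfrak{sl}(n,\C)$ is the adjoint representation of the simple Lie algebra $\kf$. It is irreducible, and its nonzero weights are the roots $\varepsilon_i-\varepsilon_j$, $i\neq j$. These all have the same length.
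\end{proof}

\section{The symmetric space $E_6/F_4$}
\label{sec:ef}

\begin{prop}\label{ef}
The space $E_6/F_4$ satisfies \eqref{hyp} and is therefore linearly stable.
\end{prop}
\begin{proof}
Here $\kf=\mathfrak{f}_4$ is simple and $\m^\C$ is its irreducible representation of dimension $26$. It is classical that the nonzero weights of this representation are the $24$ short roots. We recall how to see this from the standard model \cite[Ch.~2 and~3]{Yo}, in which $\m$ is the space of trace-free Hermitian $3\times3$-matrices over the octonions.

The elements of $F_4$ that fix all diagonal matrices form a subgroup $\Spin(8)$, which contains a maximal torus of $F_4$. This subgroup acts on the three off-diagonal entries by the vector representation and the two half-spin representations. In the usual coordinates for $\Spin(8)$, the nonzero weights of $\m^\C$ are therefore
\[\pm\varepsilon_i\quad(1\leq i\leq4),\qquad\tfrac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4).\]
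The roots of $F_4$ are these $24$ vectors, which have equal length, together with the longer vectors $\pm\varepsilon_i\pm\varepsilon_j$, $i<j$.
\end{proof}

Propositions~\ref{sun} and~\ref{ef} together prove Theorem~\ref{main}.

\begin{rem}
The bound $2E$ is attained on the spaces of Theorem~\ref{main}, since they admit infinitesimal Einstein deformations \cite{Ko80}. By \eqref{final}, every such deformation satisfies $Dh=0$, that is, it is a Killing tensor.
\end{rem}

\begin{rem}
Condition \eqref{hyp} also holds for $\SU(2n)/\Sp(n)$ and for every compact simple Lie group with a single root length, so Theorem~\ref{short} recovers the linear stability of these spaces as well. The word ``short'' cannot be omitted from \eqref{hyp}, because the groups $\Sp(n)$, $n\geq2$, are unstable \cite{Ko80}.
\end{rem}

\appendix
\section{Appendix: Proofs of the curvature identities}

\begin{proof}[Proof of Lemma \ref{qcas}]
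Let $(e_i)$ be an orthonormal basis of $\m$ and put
\[c^a_{ij}:=\langle A_a,[e_i,e_j]\rangle=\langle[A_a,e_i],e_j\rangle.\]
The curvature of a symmetric space is $R(X,Y)=-\ad([X,Y])$ on $\m$ \cite[Ch.~IV, Thm.~4.2]{He}. The two expressions for $c^a_{ij}$ thus give, as endomorphisms of $\m$,
\[R(e_i,e_j)=-\sum_ac^a_{ij}\ad(A_a),\qquad\ad(A_a)=\sum_{i<j}c^a_{ij}\,e_i\wedge e_j.\]
Hence
\[q(R)=-\sum_a\sum_{i<j}c^a_{ij}(e_i\wedge e_j)_\ast\ad(A_a)_\ast=-\sum_a\ad(A_a)_\ast^2=\Cas.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{bochner}]
For symmetric $2$-tensors $u$ and $h$ we have
\[\langle(e_i\wedge e_j)_\ast u,h\rangle=2\sum_k(u_{ik}h_{jk}-u_{jk}h_{ik}).\]
Take $u=R(e_i,e_j)_\ast h=\nabla_i\nabla_jh-\nabla_j\nabla_ih$, which is skew in $i,j$, and sum over $i<j$. This gives
\[\langle q(R)h,h\rangle=2\sum_{i,j,k}(\nabla_i\nabla_jh_{ik}-\nabla_j\nabla_ih_{ik})h_{jk}.\]
Since $\delta h=0$, the second term in the bracket sums to zero over $i$. Integrating the first by parts, we obtain
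\[(q(R)h,h)=-2\int_M\sum_{i,j,k}\nabla_jh_{ik}\nabla_ih_{jk}\,\vol_g.\]
On the other hand, expanding the square gives
\[\tfrac13|Dh|^2=|\nabla h|^2+2\sum_{i,j,k}\nabla_jh_{ik}\nabla_ih_{jk}.\]
Therefore $\|\nabla h\|^2=\frac13\|Dh\|^2+(q(R)h,h)$. Adding $(q(R)h,h)$ to both sides proves the lemma.
\end{proof}

\end{document}
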